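\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\sq}[1]{[\![#1]\!]}

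\begin{document}

\title[Spectra of free composition operators]{Spectra of composition operators on noncommutative Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of the composition operator $C_\varphi$ on the noncommutative Hardy space $H^2_{\bf ball}$ for every free holomorphic self-map $\varphi$ of $[B(\cH)^n]_1$ with an attracting fixed point $\xi\in\BB_n$. It consists of the closed disc whose radius is the essential spectral radius, the number $1$, and the products of the eigenvalues of $\varphi'(\xi)$. No compactness, injectivity or boundary regularity is assumed. More generally, we find the spectrum when $\varphi$ acts as an elliptic automorphism on an attracting slice of the ball. The fixed point theorem extends to weighted composition operators on noncommutative varieties. In particular, it holds on the Drury--Arveson space for all contractive multiplier symbols with an attracting fixed point. The proof replaces interpolation along orbits by an order argument for sectorial elements of the noncommutative analytic Toeplitz algebra.
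\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Free holomorphic self-maps with a fixed point
\item[2.] Sectorial operators and a uniqueness lemma
\item[3.] Resolvent bounds and growth of the iterates
\item[4.] Spectra of composition operators on $H^2_{\bf ball}$
\item[5.] Weighted composition operators on noncommutative varieties
\end{enumerate}
\quad References
}

\section*{Introduction}

Let $\varphi$ be an analytic self-map of the disc $\DD$ with an attracting fixed point $\xi$, and let $C_\varphi f:=f\circ\varphi$ act on $H^2(\DD)$. If $C_\varphi$ is compact, its spectrum consists of $0$, $1$ and the powers of $\varphi'(\xi)$ (\cite{CS}). Kamowitz (\cite{K}) discovered that, without compactness, the point $0$ can spread into a disc:
$$
\sigma(C_\varphi)=\{\lambda:\ |\lambda|\le r_e(C_\varphi)\}\cup\{\varphi'(\xi)^k:\ k\ge1\}\cup\{1\},
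$$
where $r_e$ denotes the essential spectral radius. He assumed that $\varphi$ is analytic across the circle and not inner. Cowen and MacCluer (\cite{CM}) obtained the formula for univalent symbols, together with versions in the unit ball $\BB_n$ of $\CC^n$. Further classes of symbols were treated by Bourdon (\cite{B}) and by Jiang and Chen (\cite{JC}). Gallardo-Guti\'errez and Matache (\cite{GM}) showed that for every such self-map of $\DD$ the formula holds with some connected set in place of the disc.

The noncommutative multivariable theory was founded by Popescu in \cite{Po}. Let $\FF_n^+$ be the free semigroup with identity on the generators $g_1,\ldots,g_n$, and let $[B(\cH)^n]_1$ be the set of strict row contractions $X=(X_1,\ldots,X_n)$ on a Hilbert space $\cH$. The noncommutative Hardy space $H^2_{\bf ball}$ consists of the power series $\sum_{\alpha\in\FF_n^+}a_\alpha X_\alpha$ with $\sum|a_\alpha|^2<\infty$. Popescu proved that each free holomorphic self-map $\varphi$ of $[B(\cH)^n]_1$ induces a bounded operator $C_\varphi$ on this space. When the scalar representation $\BB_n\ni z\mapsto\varphi(z)$ fixes a point $\xi$, he established the inclusions
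$$
\sigma_p(C_\varphi)\subseteq\{1\}\cup\cP_{eig}\subseteq\sigma(C_\varphi),
$$
where $\cP_{eig}$ is the set of finite products of eigenvalues of $\varphi'(\xi)$. He found the whole spectrum in two cases: when $C_\varphi$ is compact, and when $\varphi$ is an automorphism with such a fixed point. The iteration theory of free maps has since been developed by Belinschi and Shamovich (\cite{BS}), but we know of no later progress on these spectra.

Our main result is that
$$
\sigma(C_\varphi)=\{\lambda:\ |\lambda|\le r_e(C_\varphi)\}\cup\{1\}\cup\cP_{eig}
$$
on $H^2_{\bf ball}$ whenever $\xi$ is {\it attracting}, that is, whenever the eigenvalues of $\varphi'(\xi)$ lie in $\DD$. Nothing else is required of $\varphi$.

The case $n=1$ is not excluded, but our concern is $n\ge2$, where the tools of commutative function theory do not apply. The arguments of \cite{K} and \cite{CM} interpolate along orbits of points close to the boundary. A free symbol, however, can map all of $\BB_n$ into a compact subset and still have a disc in its spectrum (see Section 4). No fixed matrix size determines a free function, and we have no counterpart of the counting function which governs the essential norm in one variable (\cite{Sh}). We therefore work only with the relation $C_\varphi(vf)=(v\circ\varphi)C_\varphi f$, where $v$ is a bounded free holomorphic function with operator coefficients.

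In Section 1, we put a symbol with a fixed point in normal form and prove a Schwarz type lemma for its iterates. We also introduce a multiplier $B$ which moves letters between two copies of the Fock space.

Section 2 contains quadratic estimates for pairs of noncommuting sectorial operators, and a uniqueness lemma for Fourier series which are small on an arc.

Section 3 is the heart of the paper. We show that a resolvent bound on one arc of the circle $|z|=\varrho$ forces $\|C_\varphi^jf\|\le K'\varrho^j\|f\|$ for all $j$ and all $f$ vanishing to high order. The proof studies the increasing sequence of positive operators
$$
\Re\sum_{j<l}a^j\,h(B\circ\varphi^{[j]}),\qquad l=1,2,\ldots,
$$
where $a>1$, $h$ maps $\DD$ into a sector, and $\varphi^{[j]}$ is the $j$-th iterate. If the estimate fails, the resolvent bound makes their logarithms grow linearly on a certain extremal vector. This growth splits off an almost extremal vector of much higher degree, contrary to the choice of the first one. The use of monotonicity to rule out gaps in the spectrum goes back to Putnam's theory of positive commutators (\cite{Pu}), and the quadratic estimates are in the spirit of McIntosh (\cite{Mc}).

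In Section 4, we deduce the main result from a more general one, in which $\varphi'(\xi)$ may have unimodular eigenvalues. Let $\GG$ be the closed group they generate. The derivative of $\varphi$ transversal to the corresponding invariant slice is a contraction $L$, and we prove that
$$
\sigma(C_\varphi)=\{\lambda:\ |\lambda|\le\rho(\varphi)\}\cup\{\mu\lambda_1\cdots\lambda_d:\ \mu\in\GG,\ \lambda_i\in\sigma(L),\ d\ge0\}
$$
if $r(L)<1$. Here $\rho(\varphi)$ is a transversal version of the essential spectral radius. The condition on $L$ cannot be omitted. We also show that, for a polynomial symbol of degree $d$ with an attracting fixed point, either a power of $C_\varphi$ is compact or the disc has radius at least $d^{-1/2}$.

In Section 5, we treat weighted composition operators on noncommutative varieties and specialize to the Drury--Arveson space. Symbols without a fixed point in $\BB_n$ are not considered in this paper.

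\section{Free holomorphic self-maps with a fixed point}

In this section, we set up the notation and show that composition with an attracting symbol raises degrees geometrically.

We identify $H^2_{\bf ball}$ with the full Fock space $\cF:=F^2(H_n)$, with orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$. The left and right creation operators are denoted by $S_i$ and $R_i$, and $F_n^\infty$ is the weakly closed unital algebra generated by $S_1,\ldots,S_n$. The following facts are proved in Sections 1 and 2 of \cite{Po}.
\begin{enumerate}
\item[(a)] A row $\psi=[\psi_1,\ldots,\psi_n]$ over $F_n^\infty$ with $\psi(0)=0$ is a free holomorphic self-map of $[B(\cH)^n]_1$ if and only if $\|\psi\|\le1$. In this case $\|C_\psi\|\le1$.
\item[(b)] The involutive automorphism $\Phi_\xi$ which exchanges $0$ and $\xi\in\BB_n$ induces a bounded operator $C_{\Phi_\xi}$, equal to its own inverse.
\end{enumerate}

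Let $\cE$ be a second copy of $\cF$, and let $\cA$ be the algebra of bounded free holomorphic functions with coefficients in $B(\cE)$. It acts isometrically on $\cF\otimes\cE$ by left multiplication, as $F_n^\infty\bar\otimes B(\cE)$ (\cite{Po1}, \cite{Po2}). For each self-map $\psi$ with $\psi(0)=0$, the map $v\mapsto v\circ\psi$ is a unital contractive endomorphism of $\cA$, given by substitution of power series. An operator on $\cF$ and its tensor product with $I_\cE$ will be denoted by the same letter.

Let $\varphi$ be a free holomorphic self-map with a fixed point in $\BB_n$. Conjugating by $\Phi_\xi$ and by a unitary change of variables, we replace $C_\varphi$ by a similar operator and arrange that
\begin{equation}\label{normal}
\varphi(0)=0,\qquad \varphi'(0)=U\oplus U_0,
\end{equation}
where $U$ is a $q\times q$ unitary matrix and $r(U_0)<1$. If $q=n$, the proof of the next lemma shows that $\varphi(X)=XU$, a case settled in \cite{Po}. We assume from now on that $0\le q<n$. The fixed point is attracting exactly when $q=0$.

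We call $g_{q+1},\ldots,g_n$ {\it transversal} letters, and write $X=(X',X'')$ with $X'=(X_1,\ldots,X_q)$. The {\it degree} of a word is the number of its transversal letters; for $q=0$ this is its length. Let $\cF^{(d)}$ and $\cF_m$ be the closed spans of the words of degree $d$ and of degree at least $m$, respectively, and let $P_m$ be the projection onto $\cF_m$. Let $\cL$ be the closed span of the words $g_l\alpha$ with $l>q$ and $\alpha\in\FF_q^+$. Cutting a word before each transversal letter, we have $\cF^{(d)}=\cF^{(0)}\otimes\cL^{\otimes d}$. We define the {\it transversal derivative} of $\varphi$ by
$$
L:=P_\cL C_\varphi|_\cL.
$$
For $q=0$ this is the matrix of the linear part of $\varphi$. We write $C_U$ for the unitary operator $f(X')\mapsto f(X'U)$ on $\cF^{(0)}$.

\begin{lemma}\label{form}
Under the normalization \eqref{normal}, the following statements hold.
\begin{enumerate}
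\item[(i)] $[\varphi_1,\ldots,\varphi_q]=X'U$, and for $j>q$ each monomial of $\varphi_j$ begins with a transversal letter.
\item[(ii)] $C_\varphi\cF_m\subseteq\cF_m$, and the compression of $C_\varphi$ to $\cF^{(d)}$ is $C_U\otimes L^{\otimes d}$.
\item[(iii)] The part of degree one of the row $[\varphi^{[p]}_{q+1},\ldots,\varphi^{[p]}_n]$ has norm $\|L^p\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\le q$, the linear part of $\varphi_j$ has norm one in $\cF$, while $\|\varphi_j\|_2\le1$. Hence $\varphi_j$ is linear. It follows that $\sum_{j>q}\varphi_j\varphi_j^*\le I-\sum_{i\le q}S_iS_i^*$, so $S_i^*\varphi_j=0$ for $i\le q<j$. This gives (i). Item (ii) follows because $C_\varphi$ is multiplicative.

By (i), the part of degree one of $[\varphi_{q+1},\ldots,\varphi_n]$ has the form $X''\Gamma(X')$, where $\Gamma$ is a square matrix over $F_q^\infty$, and its norm is $\|\Gamma\|$. On $\cL=\CC^{n-q}\otimes\cF^{(0)}$ we have $L=\Gamma(I\otimes C_U)$, so $\|\Gamma\|=\|L\|$. Applying this to $\varphi^{[p]}$, whose transversal derivative is $L^p$, we obtain (iii).
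\end{proof}

For the rest of this section we assume that $r(L)<1$, which is automatic when $q=0$. For $|\zeta|\le1$, put $\delta_\zeta(X):=(X',\zeta X'')$.

\begin{lemma}\label{schwarz}
There is $\theta\in(0,1)$ with the following property. Given $r\in(0,1)$ and $j\ge0$, define $r_j\in(0,1)$ by
\begin{equation}\label{rj}
\frac{r_j}{1-r_j}=2\theta^j\frac{r}{1-r}.
\end{equation}
Then $\varphi^{[j]}\circ\delta_r=\delta_{r_j}\circ\psi$ for some free holomorphic self-map $\psi$ with $\psi(0)=0$.
\end{lemma}

\begin{proof}
Choose $p$ with $\|L^p\|\le1/2$, and let $\phi$ be the row of transversal components of $\varphi^{[p]}$. The function $\zeta\mapsto\zeta^{-1}\phi\circ\delta_\zeta$ is holomorphic and contractive on $\DD$. By Lemma \ref{form}, its value at $0$ has norm at most $1/2$. The Schwarz--Pick lemma, applied to its matrix coefficients, gives
$$
\|\phi\circ\delta_r\|\le r':=r\,\frac{2r+1}{2+r},\qquad\text{where}\qquad
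\frac{r'}{1-r'}=\frac{2r+1}{2r+2}\cdot\frac r{1-r}\le\frac34\cdot\frac r{1-r}.
$$
The rows $X'U^p$ and $\phi\circ\delta_r$ have orthogonal ranges. Therefore $\psi:=[X'U^p,\ (\phi\circ\delta_r)/r']$ is a self-map, and $\varphi^{[p]}\circ\delta_r=\delta_{r'}\circ\psi$. In the same way, the Schwarz lemma gives a factorization $\varphi\circ\delta_r=\delta_r\circ\psi$ with another self-map $\psi$.

Now iterate these two factorizations. The parameter on the right can always be increased, by absorbing a dilation into $\psi$. The lemma follows with $\theta=(3/4)^{1/p}$.
\end{proof}

Let $\beta$ run over the words $\alpha g_l$ with $\alpha\in\FF_q^+$ and $l>q$. The isometries $S_\beta$ have orthogonal ranges, whose sum is $\cF_1$. We define
$$
B:=\sum_\beta S_\beta\otimes S_\beta^*\in\cA,\qquad B_j:=B\circ\varphi^{[j]}.
$$
For $q=0$ this is simply $B=\sum_iS_i\otimes S_i^*$. We have $BB^*=P_1$, and $B^*$ maps $\cF^{(d+1)}\otimes\cF^{(i)}$ isometrically into $\cF^{(d)}\otimes\cF^{(i+1)}$. Also, $B$ vanishes on $\cF\otimes\cF^{(0)}$. Since $B\circ\delta_r=rB$, Lemma \ref{schwarz} yields
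\begin{equation}\label{Bj}
\|B_j\circ\delta_r\|\le r_j.
\end{equation}

By a {\it weighted composition operator with symbol} $\varphi$ we mean a bounded operator on $\cF$ of the form
$$
Af=(f\circ\varphi)\,w,\qquad\text{where } w\in H^2_{\bf ball}.
$$
The weight $w$ need not be bounded. Such an operator leaves each $\cF_m$ invariant, and comparing power series we see that
\begin{equation}\label{cov}
Av=(v\circ\varphi)A\quad\text{on }\cF\otimes\cE,\qquad v\in\cA.
\end{equation}

\begin{lemma}\label{double}
There is $p_0\in\NN$ such that $\|(I-P_{2T})A^{p_0}P_T\|\le2^{-T}\|A^{p_0}\|$ for all $T\in\NN$.
\end{lemma}

\begin{proof}
Take $r=1/2$ and choose $p_0$ with $r_{p_0}\le1/8$. The operator $D:=C_{\delta_{1/2}}$ multiplies $\cF^{(d)}$ by $2^{-d}$. If $f\in\cF_T$, then $f\otimes1=B^TB^{*T}(f\otimes1)$. By \eqref{cov},
$$
DA^{p_0}(f\otimes1)=(B_{p_0}\circ\delta_{1/2})^T\,DA^{p_0}B^{*T}(f\otimes1).
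$$
Thus $\|DA^{p_0}f\|\le8^{-T}\|A^{p_0}\|\|f\|$, due to \eqref{Bj}. It remains to note that $\|(I-P_{2T})y\|\le4^T\|Dy\|$ for every $y\in\cF$.
\end{proof}

\section{Sectorial operators and a uniqueness lemma}

In this section, we construct an operator $\Omega(Y,Y')$ which is small when $Y$ is much smaller than $Y'$, and is large on vectors where $Y$ and $Y'$ have the same size. The operators $Y$ and $Y'$ are not assumed to commute.

We call a bounded operator $Y$ {\it sectorial} if $V:=\Re Y$ is positive and invertible and $-V\le\Im Y\le V$. Sums, positive multiples, adjoints and compressions of sectorial operators are sectorial. For $x>0$, put
$$
G_x(Y):=(I+xY)^{-1}.
$$
Since the spectrum of $Y$ lies in the right half-plane, $G_x(Y)$ is a norm limit of polynomials in $Y$. For a family of vectors $(u_x)_{x>0}$, we write
$$
\sq{u_x}:=\Big(\int_0^\infty\|u_x\|^2\,\frac{dx}x\Big)^{1/2}.
$$

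\begin{lemma}\label{square}
If $Y$ is sectorial and $V=\Re Y$, then, for every vector $f$,
\begin{enumerate}
\item[(i)] $\sq{G_x(Y)f-G_x(V)f}\le\frac12\|f\|$;
\item[(ii)] $\sq{(xV)^{1/2}G_x(Y)f}\le2\|f\|$;
\item[(iii)] $\|G_x(Y)f\|^2+\|f-G_x(Y)f\|^2+2\|(xV)^{1/2}G_x(Y)f\|^2=\|f\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_x:=G_x(V)f$ and $d_x:=G_x(Y)f-u_x$. The spectral theorem gives $\sq{(xV)^{1/2}u_x}=\|f\|$. We have $(I+xY)d_x=-ix(\Im Y)u_x$. Taking the real part of the inner product with $d_x$, we get
$$
\|d_x\|^2+\|(xV)^{1/2}d_x\|^2\le\|(xV)^{1/2}u_x\|\,\|(xV)^{1/2}d_x\|.
$$
Hence $\|d_x\|\le\frac12\|(xV)^{1/2}u_x\|$ and $\|(xV)^{1/2}d_x\|\le\|(xV)^{1/2}u_x\|$, which imply (i) and (ii). For (iii), expand the squared norm of $f=G_x(Y)f+xYG_x(Y)f$.
\end{proof}

Fix, once and for all, a number $\Lambda>1$ such that
$$
\int_0^\infty\Big(\frac1{1+x}-\frac1{1+\Lambda x}\Big)^2\frac{dx}x=100,
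$$
and put $\chi_x(Y):=G_x(Y)-G_{\Lambda x}(Y)$. By the spectral theorem and Lemma \ref{square},
\begin{equation}\label{chi}
\sq{\chi_x(V)f}=10\|f\|,\qquad\sq{\chi_x(Y)f-\chi_x(V)f}\le\|f\|,\qquad\sq{\chi_x(Y)f}\le11\|f\|.
\end{equation}
For sectorial operators $Y,Y'$ on the same space, define
$$
\Omega(Y,Y'):=\int_0^\infty\chi_x(Y)\chi_x(Y')\,\frac{dx}x.
$$
The integral converges in norm. Since $\chi_x(Y)^*=\chi_x(Y^*)$, relation \eqref{chi} gives $\|\Omega(Y,Y')\|\le121$.

\begin{proposition}\label{omega}
Let $Y,Y'$ be sectorial, with real parts $V,V'$.
\begin{enumerate}
\item[(i)] If $V\le\kappa V'$ for some $\kappa>0$, then $\|\Omega(Y,Y')\|\le23\sqrt{\Lambda\kappa}$.
\item[(ii)] If $V\le V'$ and $g$ is a unit vector with $\langle(\log V'-\log V)g,g\rangle\le1$, then $\Re\langle\Omega(Y,Y')g,g\rangle\ge57$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\chi_x(Y)=(\Lambda G_{\Lambda x}(Y)-G_x(Y))\,xY$ and $|\langle Yu,u'\rangle|\le\sqrt2\,\|V^{1/2}u\|\|V^{1/2}u'\|$. Consequently,
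$$
|\langle\Omega(Y,Y')f,f'\rangle|\le\sqrt{2\kappa}\ \sq{(xV')^{1/2}\chi_x(Y')f}\ \sq{(xV)^{1/2}(\Lambda G_{\Lambda x}(Y^*)-G_x(Y^*))f'}.
$$
By Lemma \ref{square} (ii), the last two factors are at most $4\|f\|$ and $4\sqrt\Lambda\|f'\|$. This proves (i).

In (ii), the operators $\Delta_x:=G_x(V)-G_x(V')$ satisfy $0\le\Delta_x\le I$ and
$$
\int_0^\infty\Delta_x\,\frac{dx}x=\log V'-\log V.
$$
Since $\Delta_x^2\le\Delta_x$, we get $\sq{\Delta_xg}\le1$, and so $\sq{\chi_x(V')g-\chi_x(V)g}\le2$. By \eqref{chi}, the families $\chi_x(Y')g$ and $\chi_x(Y^*)g$ lie within distances $3$ and $1$, respectively, of the family $\chi_x(V)g$, which has norm $10$. Their inner product in $L^2(dx/x)$ is $\langle\Omega(Y,Y')g,g\rangle$, and its real part is at least $100-30-10-3$.
\end{proof}

We also need a finite form of the classical fact that a nonzero Fourier series cannot vanish on an arc if its coefficients decay exponentially on one side.

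\begin{lemma}\label{unique}
Let $\Upsilon\subseteq\TT$ be a nonempty open arc, $C>0$ and $a>1$. There are $J\in\NN$ and $\epsilon>0$ such that $|y_0|<1$ for every $(y_p)\in\ell^1(\ZZ)$ which satisfies
$$
|y_p|\le C\ \ (p\in\ZZ),\qquad|y_p|\le Ca^{-p/2}\ \ (0\le p\le J),\qquad\Big|\sum_py_p\mu^p\Big|\le\epsilon\ \ (\mu\in\Upsilon).
$$
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $J\to\infty$ and $\epsilon\to0$, and pass to a termwise limit along a subsequence. We obtain a bounded sequence $(y_p)$ with $|y_0|\ge1$ and $|y_p|\le Ca^{-p/2}$ for all $p\ge0$, such that the distribution $\sum y_p\mu^p$ vanishes on $\Upsilon$.

Convolve it with a smooth function of mean one supported near $1$. The result is an absolutely convergent series $\sum y_p'\mu^p$ which vanishes on a smaller arc, with $y_0'=y_0$ and $y_p'=O(a^{-p/2})$ as $p\to+\infty$. The function $\sum y'_pz^p$ is continuous for $1\le|z|<\sqrt a$, holomorphic in the interior, and zero on a boundary arc. Therefore it vanishes identically. Hence $y_0=0$, a contradiction.
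\end{proof}

\section{Resolvent bounds and growth of the iterates}

In this section, we prove that a bound for the Neumann series of a weighted composition operator on a single arc gives a bound for each of its terms. We call an orthogonal projection $Q$ on $\cF$ {\it admissible} if it has finite rank and its kernel is invariant under $S_1,\ldots,S_n$. In this case $Qv=QvQ$ for all $v\in\cA$.

\begin{theorem}\label{core}
Let $\varphi$ satisfy \eqref{normal} and $r(L)<1$, and let $A$ be a weighted composition operator with symbol $\varphi$. Let $\varrho,K>0$, $m_0\in\NN$, and let $\Upsilon\subseteq\TT$ be a nonempty open arc. Then there are $m\ge m_0$ and $K'>0$ with the following property. If $Q$ is an admissible projection such that
\begin{equation}\label{hyp}
\sum_{j=0}^\infty\varrho^{-j}\|QA^jP_{m_0}\|<\infty\qquad\text{and}\qquad
\Big\|\sum_{j=0}^\infty(\varrho\mu)^{-j}QA^jP_{m_0}\Big\|\le K,\quad\mu\in\Upsilon,
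\end{equation}
then $\|QA^jP_m\|\le K'\varrho^j$ for all $j\ge0$.
\end{theorem}

\begin{proof}
Put $a:=\theta^{-1/4}$, with $\theta$ from Lemma \ref{schwarz}. Let $J$ and $\epsilon$ be given by Lemma \ref{unique} for $\Upsilon$, $a$ and $C:=500\sqrt\Lambda$, and set
$$
\eta:=\min\Big\{\frac1{10},\ \frac1{100J\log a}\Big\}.
$$
The integer $m\ge\max\{m_0,3\}$ is taken large enough for finitely many inequalities below to hold for all $T\ge m$. None of them involves $Q$. The constants $c_i$, and those implicit in $O(\cdot)$, do not depend on $Q$, $m$ or $T$.

\smallskip
{\it Step 1. Choice of a degree.} For integers $T\ge m$, put
$$
b(T):=\max_{j\ge0}\varrho^{-j}\|QA^jP_T\|.
$$
By \eqref{hyp} the maximum is attained, and $b(T)\to0$ as $T\to\infty$ because $Q$ has finite rank. For $j\ge p_0$, write
$$
QA^jP_T=QA^{j-p_0}P_{2T}A^{p_0}P_T+QA^{j-p_0}P_T(I-P_{2T})A^{p_0}P_T.
$$
Lemma \ref{double} gives $\varrho^{-j}\|QA^jP_T\|\le\varrho^{-p_0}\|A^{p_0}\|\big(b(2T)+2^{-T}b(T)\big)$. The terms with $j<p_0$ are bounded by a constant. Since $m$ is large, there is $c_1>1$ with
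\begin{equation}\label{doubling}
b(T)\le c_1\max\{1,b(2T)\},\qquad T\ge m.
\end{equation}
Define $c_2:=1+4\log c_1$ and
$$
c_3:=\max\Big\{c_1,\ \frac{242K}\epsilon,\ \max_{0\le j<J}\varrho^{-j}\|A^j\|\Big\},\qquad K':=e^{1+c_2}c_3.
$$
We suppose that $b(m)>K'$ and derive a contradiction.

Let $\omega(T):=(\log T)^{-1/2}+c_2m/T$, and fix an integer $T\ge m$ which maximizes $b(T)e^{-\omega(T)}$. Then $b(T)\ge e^{-\omega(m)}b(m)>c_3$. In particular, $b(2T)\ge b(T)/c_1$ by \eqref{doubling}. If $T\le2m$, then $\omega(T)-\omega(2T)\ge c_2/4>\log c_1$, and $2T$ would give a larger value. Thus $T>2m$. Put
$$
t:=\lfloor T^{1-\eta}\rfloor,\qquad s:=T^{1-2\eta},\qquad T':=\lceil T^{1+\eta}\rceil.
$$
Then $T-t\ge T/2>m$, and maximality gives
\begin{equation}\label{flat}
\frac{b(T-t)}{b(T)}\le1+O(T^{-\eta}),\qquad\frac{b(T')}{b(T)}\le\exp\Big(-\frac{c_4}{\sqrt{\log T}}\Big),
\end{equation}
where $c_4:=1-(1+\eta)^{-1/2}>0$.

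Choose $k$ with $b(T)=\varrho^{-k}\|QA^kP_T\|$. Since $b(T)>c_3$, we have $k\ge J$. The space $\cG:=\cF_{T-t}\otimes\cE$ is invariant under $\cA$. For all integers $p\le k$, including the negative ones, define
$$
W_p:=\frac{\varrho^{p-k}}{b(T)}\,QA^{k-p}\big|_\cG.
$$
By \eqref{flat} and \eqref{hyp}, we have $\sum_p\|W_p\|<\infty$ and
\begin{equation}\label{W}
\|W_p\|\le1+O(T^{-\eta})\le2,\qquad\Big\|\sum_{p\le k}\mu^pW_p\Big\|\le\frac K{b(T)}\le\frac\epsilon{242},\quad\mu\in\Upsilon.
\end{equation}
Let $\pi(v)$ be the compression of $v\circ\varphi^{[k]}$ to $Q\cF\otimes\cE$. Then $\pi$ is a unital contractive homomorphism on $\cA$, and \eqref{cov} implies
\begin{equation}\label{covW}
\pi(v)W_p=W_p\,(v\circ\varphi^{[p]}),\qquad v\in\cA,\quad0\le p\le k.
\end{equation}

\smallskip
{\it Step 2. An almost extremal vector which is almost fixed by $B$.} Choose a unit vector $f\in\cF_T$ with $\|QA^kf\|=\|QA^kP_T\|$, and put
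$$
f_i:=B^{*i}(f\otimes1)\in\cF_{T-i}\otimes\cF^{(i)},\qquad g:=\frac1{\sqrt t}\sum_{i=0}^{t-1}f_i\in\cG.
$$
The vectors $f_0,\ldots,f_{t-1}$ are orthonormal, so $\|g\|=1$. Their images under $W_0$ are orthogonal, because $W_0$ does not act on the second factor. Also $W_0f_0=\pi(B)^iW_0f_i$, so $\|W_0f_i\|\ge\|W_0f_0\|=1$. Together with \eqref{W}, this gives
\begin{equation}\label{extremal}
\|W_0g\|\ge1,\qquad\|W_0^*W_0g-g\|^2\le\|W_0\|^4-1=O(T^{-\eta}).
\end{equation}
Since $Bf_0=0$ and $Bf_i=f_{i-1}$ for $1\le i<t$, we have $\|B^ig-g\|^2\le i/t$ for all $i\ge0$.

Consider the function
$$
h(z):=(1+s(1-z))^{-1/2}=\sum_{i=0}^\infty h_iz^i.
$$
Here $h_i\ge0$, $\sum h_i=1$ and $\sum ih_i=s/2$. On $\overline\DD$ we have $|\Im h|\le\Re h$ and $1/T\le\Re h\le1$. By the unitary dilation theorem, these inequalities persist when a contraction is substituted for $z$. Therefore the elements
$$
Y_l:=\sum_{j=0}^{l-1}a^j\,h(B_j)\in\cA,\qquad l\ge1,
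$$
are sectorial, as are $Y_l\circ\varphi^{[p]}$ and $\pi(Y_l)$. The real parts $V_l:=\Re Y_l$ increase with $l$. By the Cauchy--Schwarz inequality,
$$
\langle(I-V_1)g,g\rangle\le\|g-h(B)g\|\le\sum_ih_i\sqrt{i/t}\le\sqrt{s/(2t)}\le T^{-\eta/2}.
$$
Since $\log x\ge-2(1-x)\log T$ for $x\in[1/T,1]$, we deduce that
\begin{equation}\label{start}
\langle(\log V_1)g,g\rangle\ge-2T^{-\eta/2}\log T\ge-1.
\end{equation}

\smallskip
{\it Step 3. The resolvent bound forces growth.} We claim that
\begin{equation}\label{growth}
\langle(\log V_{l+J}-\log V_l)g,g\rangle>1\qquad\text{for every }l\ge1.
\end{equation}
Fix $l$. For an operator $W:\cG\to Q\cF\otimes\cE$, put
$$
\tau(W):=\int_0^\infty\big\langle W\chi_x(Y_{l+J})g,\ \chi_x(\pi(Y_l)^*)W_0g\big\rangle\,\frac{dx}x.
$$
By \eqref{chi}, $\tau$ is a linear functional of norm at most $242$. Set $y_p:=\tau(W_p)$ for $p\le k$, and $y_p:=0$ for $p>k$. According to \eqref{W}, this sequence is summable, $|y_p|\le484$, and $|\sum y_p\mu^p|\le\epsilon$ on $\Upsilon$.

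For $0\le p\le J$, relation \eqref{covW} gives
$$
y_p=\big\langle W_p\,\Omega(Y_l\circ\varphi^{[p]},Y_{l+J})\,g,\ W_0g\big\rangle.
$$
Moreover,
$$
a^p\,\Re(Y_l\circ\varphi^{[p]})=\sum_{j=p}^{l+p-1}a^j\,\Re h(B_j)\le V_{l+J}.
$$
Proposition \ref{omega} (i) now implies $|y_p|\le92\sqrt\Lambda\,a^{-p/2}$ for $0\le p\le J$. Hence $|y_0|<1$, by Lemma \ref{unique}. On the other hand, \eqref{extremal} shows that
$$
y_0=\langle\Omega(Y_l,Y_{l+J})g,g\rangle+O(T^{-\eta/2}).
$$
If \eqref{growth} failed, Proposition \ref{omega} (ii) would give $|y_0|\ge56$. This proves the claim.

\smallskip
{\it Step 4. An almost extremal vector of higher degree.} Let
$$
\nu:=\Big\lfloor\frac{\log T}{8J\log a}\Big\rfloor,\qquad l:=1+\nu J,\qquad Y:=Y_l,\qquad V:=V_l.
$$
Then $\|Y\|\le\sum_{j<l}a^j=O(T^{1/8})$, so $\log V\le(\log T)I$. By \eqref{start} and \eqref{growth},
$$
\langle(\log V)g,g\rangle\ge\nu-1\ge10\eta\log T.
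$$
If $E$ is the spectral projection of $V$ for $[T^{9\eta},\infty)$, it follows that
\begin{equation}\label{E}
\|Eg\|^2\ge\eta.
\end{equation}

In contrast, $Y$ is much smaller in low degrees. Let $r:=T'/(T'+1)$. By \eqref{rj} we have $(1-r_j)^{-1}=1+2\theta^jT'$. Since $h$ has nonnegative coefficients, \eqref{Bj} gives
$$
\|h(B_j\circ\delta_r)\|\le h(r_j)\le s^{-1/2}\big(1+\theta^{j/2}\sqrt{2T'}\big).
$$
As $a\theta^{1/2}<1$, summation over $j<l$ yields
\begin{equation}\label{low}
\|Y\circ\delta_r\|=s^{-1/2}\,O\big(T^{1/8}+\sqrt{T'}\big)=O(T^{3\eta/2}).
\end{equation}

Apply Lemma \ref{square} (ii) to the operator $\pi(Y)$ and the vector $W_0g$. The interval $[T^{-5\eta},T^{-3\eta}]$ has measure $2\eta\log T$ with respect to $dx/x$, so it contains a point $x$ with
\begin{equation}\label{defect}
\big\|(x\,\Re\pi(Y))^{1/2}G_x(\pi(Y))W_0g\big\|^2\le\frac8{\eta\log T}.
\end{equation}
Split $g=g'+g''$, where
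$$
g'':=G_x(Y)g\in\cG,\qquad g':=xYg''\in\cG.
$$
By Lemma \ref{square} (iii), we have $\|g'\|^2+\|g''\|^2\le1$ and $\|(xV)^{1/2}g''\|\le1$. The second inequality implies $\|Eg''\|\le T^{-2\eta}$. In view of \eqref{E},
\begin{equation}\label{mass}
\|g'\|^2\ge\eta/4.
\end{equation}
Next, $W_0g''=G_x(\pi(Y))W_0g$. Using Lemma \ref{square} (iii) for $\pi(Y)$, together with \eqref{extremal} and \eqref{defect}, we get
$$
\|W_0g'\|^2+\|W_0g''\|^2\ge1-\frac{16}{\eta\log T}.
$$
Since $\|W_0g''\|^2\le\|g''\|^2+O(T^{-\eta})$, it follows that
\begin{equation}\label{lower}
\|W_0g'\|^2\ge\|g'\|^2-O(1/\log T).
\end{equation}

Finally, $C_{\delta_r}g'=x(Y\circ\delta_r)C_{\delta_r}g''$ and $r^{-T'}\le e$. Thus \eqref{low} gives
$$
\|(I-P_{T'})g'\|\le e\,\|C_{\delta_r}g'\|=O(T^{-\eta}).
$$
Both $P_{T'}g'$ and $(I-P_{T'})g'$ belong to $\cG$, and the norm of $W_0$ on $\cF_{T'}\otimes\cE$ is at most $b(T')/b(T)$. By \eqref{flat},
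$$
\|W_0g'\|^2\le\exp\Big(-\frac{2c_4}{\sqrt{\log T}}\Big)\|g'\|^2+O(T^{-\eta}).
$$
Comparing this with \eqref{mass} and \eqref{lower}, we arrive at
$$
\frac\eta4\Big(1-\exp\Big(-\frac{2c_4}{\sqrt{\log T}}\Big)\Big)\le O(1/\log T).
$$
This is false for all $T\ge m$ once $m$ is large. Hence $b(m)\le K'$, as required.
\end{proof}

\section{Spectra of composition operators on $H^2_{\bf ball}$}

In this section, we apply Theorem \ref{core} to $C_\varphi$. For a symbol normalized as in \eqref{normal}, let $\GG$ be the closed subgroup of $\TT$ generated by the eigenvalues of $U$, with $\GG=\{1\}$ when $q=0$. The spectral radii $r(C_\varphi|_{\cF_m})$ decrease with $m$, and we put
$$
\rho(\varphi):=\lim_{m\to\infty}r(C_\varphi|_{\cF_m}).
$$

\begin{theorem}\label{slice}
Let $\varphi$ be a free holomorphic self-map of $[B(\cH)^n]_1$ which satisfies \eqref{normal} with $q<n$, and whose transversal derivative has $r(L)<1$. Then the spectrum of $C_\varphi$ on $H^2_{\bf ball}$ is
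$$
\{\lambda:\ |\lambda|\le\rho(\varphi)\}\cup\{\mu\lambda_1\cdots\lambda_d:\ \mu\in\GG,\ \lambda_1,\ldots,\lambda_d\in\sigma(L),\ d\ge0\}.
$$
\end{theorem}

\begin{proof}
Let $Q_N$ be the projection onto the span of the words of length less than $N$. It is admissible, it commutes with each $P_m$, and $Q_NC_\varphi=C_NQ_N$, where $C_N$ is the compression of $C_\varphi$ to $Q_N\cF$. If $z\notin\sigma(C_\varphi)$, the matrix $z-C_N$ is onto. Hence it is invertible, and
\begin{equation}\label{sections}
(z-C_N)^{-1}Q_N=Q_N(z-C_\varphi)^{-1}.
\end{equation}
The subspace $Q_N\cF_m$ is invariant under $C_N$, and therefore under $(z-C_N)^{-1}$. Letting $N\to\infty$, we see that $(z-C_\varphi)^{-1}$ leaves every $\cF_m$ invariant. By Lemma \ref{form} (ii), it follows that
$$
\sigma(C_\varphi)=\sigma(C_\varphi|_{\cF_m})\cup\bigcup_{d<m}\sigma(C_U\otimes L^{\otimes d}),\qquad m\in\NN.
$$
We have $\sigma(C_U)=\GG$, and the spectrum of a tensor product is the product of the spectra (\cite{BP}). Thus the second set in the theorem is contained in $\sigma(C_\varphi)$, and it contains every point of $\sigma(C_\varphi)$ of modulus greater than $\rho(\varphi)$. Since $r(L)<1$, its closure contains $0$.

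It remains to show that $\rho(\varphi)\le|\lambda|$ whenever $\lambda\notin\sigma(C_\varphi)$. Put $\varrho:=|\lambda|>0$. Choose an open arc $\Upsilon$ and a constant $K$ such that $\|z(z-C_\varphi)^{-1}\|\le K$ for $z\in\varrho\Upsilon$, and choose $m_0$ with $r(U_0)^{m_0}<\varrho$.

With respect to word length, $C_N$ is block triangular, and its diagonal blocks are the tensor powers of $U\oplus U_0$. Hence its restriction to $Q_N\cF_{m_0}$ has spectral radius at most $r(U_0)^{m_0}$. This gives the first condition in \eqref{hyp}. By \eqref{sections},
$$
\sum_{j=0}^\infty z^{-j}Q_NC_\varphi^jP_{m_0}=zQ_N(z-C_\varphi)^{-1}P_{m_0},\qquad z\in\varrho\Upsilon,
$$
which gives the second. Theorem \ref{core} provides $m$ and $K'$, independent of $N$, with $\|Q_NC_\varphi^jP_m\|\le K'\varrho^j$. Letting $N\to\infty$, we conclude that $\rho(\varphi)\le r(C_\varphi|_{\cF_m})\le\varrho$.
\end{proof}

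We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $\varphi$ be a free holomorphic self-map of $[B(\cH)^n]_1$ whose scalar representation has an attracting fixed point $\xi\in\BB_n$. Then the spectrum of $C_\varphi$ on $H^2_{\bf ball}$ is
$$
\sigma(C_\varphi)=\{\lambda:\ |\lambda|\le r_e(C_\varphi)\}\cup\{1\}\cup\cP_{eig},
$$
where $\cP_{eig}$ is the set of all finite products of eigenvalues of $\varphi'(\xi)$.
\end{theorem}

\begin{proof}
Conjugation by $\Phi_\xi$ changes neither side, so we may assume that $\xi=0$. Then $q=0$, and $\sigma(L)$ is the set of eigenvalues of $\varphi'(0)$. By Theorem \ref{slice}, we only need to identify the radius. Since $\cF_m$ has finite codimension, $r_e(C_\varphi)\le\rho(\varphi)$. Conversely, $\|C_\varphi^kP_m\|\to\|C_\varphi^k\|_e$ as $m\to\infty$, so $\rho(\varphi)\le\|C_\varphi^k\|_e^{1/k}$ for every $k$. Hence $\rho(\varphi)=r_e(C_\varphi)$.
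\end{proof}

For polynomial symbols, the disc is either absent or of definite size. In the next statement, degree has its usual meaning.

\begin{corollary}\label{poly}
Let $\varphi$ be as in Theorem \ref{main}, and suppose that its components are polynomials of degree at most $d$, where $d\ge1$. If
$$
\Big\|\sum_{|\alpha|=l}\varphi^{[k]}_\alpha(S)\,\varphi^{[k]}_\alpha(S)^*\Big\|<1\qquad\text{for some }k,l\ge1,
$$
then $C_\varphi^k$ is compact and $\sigma(C_\varphi)=\{0,1\}\cup\cP_{eig}$. Otherwise, $\sigma(C_\varphi)$ contains the disc $|\lambda|\le d^{-1/2}$.
\end{corollary}

\begin{proof}
Put $\psi:=\varphi^{[k]}$ and $\Psi_l:=\sum_{|\alpha|=l}\psi_\alpha(S)\psi_\alpha(S)^*$. These operators decrease with $l$, and their norms are submultiplicative. Let $E_l$ be the projection onto the words of length $l$. Since $\sum_\beta R_\beta E_0R_\beta^*=I$ and $R_\beta$ commutes with $\psi_\alpha(S)$, we have
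$$
\Psi_l=\sum_{\beta\in\FF_n^+}R_\beta C_\psi E_lC_\psi^*R_\beta^*.
$$
In particular, $\|C_\psi E_l\|^2\le\|\Psi_l\|$. If some $\|\Psi_l\|<1$, the series $\sum_lC_\psi E_l$ converges in norm, and $C_\psi$ is compact.

Suppose that $\|\Psi_l\|=1$ for all $l$. For $l\le N$, the range of $C_\psi E_l$ is spanned by polynomials of degree at most $d^kN$. Hence, for $m\le N$,
$$
(N-m+1)\Psi_N\le\sum_{l=m}^N\Psi_l\le\|C_\psi P_m\|^2\sum_{i=0}^{d^kN}\sum_\beta R_\beta E_iR_\beta^*\le(d^kN+1)\|C_\psi P_m\|^2\,I,
$$
where $P_m=\sum_{l\ge m}E_l$. Letting $N\to\infty$ and then $m\to\infty$, we get $\|C_\varphi^k\|_e^2\ge d^{-k}$. If this holds for all $k$, then $r_e(C_\varphi)\ge d^{-1/2}$. Theorem \ref{main} gives the spectrum in both cases.
\end{proof}

As an illustration, take $n=2$ and
$$
\varphi(X_1,X_2):=\Big(X_1\frac{I+X_2X_1}2,\ X_2\frac{I+X_1X_2}2\Big).
$$
This is a self-map with $\varphi(0)=0$ and $\varphi'(0)=\frac12I$, and its scalar representation maps $\BB_2$ into $\frac34\BB_2$. However, $\varphi$ fixes the pair of $2\times2$ matrix units $(E_{12},E_{21})$, which is a row coisometry. By the noncommutative von Neumann inequality, all the norms in Corollary \ref{poly} equal $1$. Therefore $\sigma(C_\varphi)$ is the union of $\{1\}$ and a closed disc of radius at least $3^{-1/2}$.

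The condition $r(L)<1$ in Theorem \ref{slice} cannot be dropped. Let $u(z):=\exp(-\sqrt{1-z})$ and $\varphi(X_1,X_2):=(X_1,X_2u(X_1))$. Then $q=1$, and $C_\varphi$ is the direct sum over $d\ge0$ of the operators of multiplication by $u(z_1)\cdots u(z_d)$ on $H^2(\DD^{d+1})$. Each summand has spectral radius $1$, so $\rho(\varphi)=1$. But all these functions take values in the compact set $\{e^{-z}:\ |\Im z|\le\Re z\}\cup\{0\}$, which omits $-1$. Thus $-1\notin\sigma(C_\varphi)$.

\section{Weighted composition operators on noncommutative varieties}

In this section, we extend Theorem \ref{main} to weights and to arbitrary invariant sets of matrix points. We assume that $0$ is an attracting fixed point of $\varphi$, and that $Af=(f\circ\varphi)w$ is bounded on $H^2_{\bf ball}$.

Let $\cV$ be any set of strict row contractions of matrices, of arbitrary sizes, such that $\varphi(\cV)\subseteq\cV$. Put
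$$
\cM_\cV:=\{f\in H^2_{\bf ball}:\ f(Z)=0\text{ for all }Z\in\cV\},\qquad\cN_\cV:=\cF\ominus\cM_\cV,
$$
and let $Q_\cV$ be the projection onto $\cN_\cV$. Thus $\cN_\cV$ is the space of restrictions of $H^2_{\bf ball}$ to $\cV$; this includes the Hilbert spaces of the noncommutative varieties of \cite{SSS}. Since $A\cM_\cV\subseteq\cM_\cV$, the operator $A_\cV:=Q_\cV A|_{\cN_\cV}$ satisfies $A_\cV Q_\cV=Q_\cV A$, and
$$
(A_\cV f)(Z)=f(\varphi(Z))\,w(Z),\qquad Z\in\cV.
$$
For each $m$, it induces an operator on the finite dimensional space of jets $\cN_\cV/Q_\cV\cF_m$. Let $\cP_\cV$ be the set of all eigenvalues of these operators. They are quotients of the operators induced by $A$ on $\cF/\cF_m$, so $\cP_\cV\subseteq w(0)\cdot(\{1\}\cup\cP_{eig})$.

\begin{theorem}\label{variety}
If $\cN_\cV$ is infinite dimensional, then
$$
\sigma(A_\cV)=\{\lambda:\ |\lambda|\le r_e(A_\cV)\}\cup\cP_\cV.
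$$
\end{theorem}

\begin{proof}
For $Z\in\cV$, Lemma \ref{schwarz} gives $\|\varphi^{[j]}(Z)\|=O(\theta^j)$. Also,
$$
(A^jf)(Z)=f(\varphi^{[j]}(Z))\,w(\varphi^{[j-1]}(Z))\cdots w(Z),
$$
and $\|f(X)\|\le\|X\|^m(1-\|X\|^2)^{-1/2}\|f\|$ for $f\in\cF_m$. Therefore
\begin{equation}\label{decay}
\|(A^jf)(Z)\|\le c_{Z,m}\big((1+|w(0)|)\theta^m\big)^j\|f\|,\qquad f\in\cF_m,\quad j\ge0.
\end{equation}

If $\lambda\in\cP_\cV$, then $\lambda-A_\cV$ is not onto, so $\lambda\in\sigma(A_\cV)$. Conversely, let $\lambda\in\sigma(A_\cV)$ with $|\lambda|>r_e(A_\cV)$. Then $\lambda-A_\cV$ is Fredholm of index zero, so $\lambda$ is an eigenvalue. If $(1+|w(0)|)\theta^m<|\lambda|$, relation \eqref{decay} shows that an eigenvector cannot lie in $Q_\cV\cF_m$. Hence $\lambda\in\cP_\cV$.

Now let $\lambda\notin\sigma(A_\cV)$ with $\varrho:=|\lambda|>0$. Choose $\Upsilon$ and $K$ such that $\|z(z-A_\cV)^{-1}\|\le K$ for $z\in\varrho\Upsilon$, and choose $m_0$ with $(1+|w(0)|)\theta^{m_0}<\varrho$. For each finite set $\cU\subseteq\cV$, the projection $Q_\cU$ is admissible. On its range the Hilbert norm is equivalent to $\max_{Z\in\cU}\|f(Z)\|$, so \eqref{decay} gives the first condition in \eqref{hyp}.

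Let $z\in\varrho\Upsilon$ and $f\in\cF_{m_0}$. The operator induced by $z-A_\cV$ on $\cN_\cV/Q_\cV\cF_{m_0}$ is onto, hence one-to-one. Thus $(z-A_\cV)^{-1}Q_\cV f=Q_\cV g$ for some $g\in\cF_{m_0}$. Since $f-(z-A)g\in\cM_\cV$, we obtain a telescoping series
$$
\sum_{j=0}^\infty z^{-j}Q_\cU A^jf=\sum_{j=0}^\infty z^{-j}Q_\cU A^j(z-A)g=zQ_\cU g.
$$
Its norm is at most $\|zQ_\cV g\|\le K\|f\|$, which is the second condition in \eqref{hyp}.

By Theorem \ref{core}, $\|Q_\cU A^jP_m\|\le K'\varrho^j$, with $m$ and $K'$ independent of $\cU$. The projections $Q_\cU$ increase strongly to $Q_\cV$, and $I-P_m$ has finite rank. Hence $\|A_\cV^j\|_e\le K'\varrho^j$ and $r_e(A_\cV)\le|\lambda|$.

If $r_e(A_\cV)>0$, this shows that the closed disc lies in the spectrum. If $r_e(A_\cV)=0$, then $0\in\sigma(A_\cV)$ because the essential spectrum is nonempty.
\end{proof}

Taking all matrix points for $\cV$, we have $\cN_\cV=H^2_{\bf ball}$ and $\cP_\cV=w(0)\cdot(\{1\}\cup\cP_{eig})$. This gives the spectrum of $A$ itself.

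At the other extreme, $\cV=\BB_n$ gives the symmetric Fock space. It is the Drury--Arveson space ${\bf H}_n^2$, with reproducing kernel $(1-\langle z,z'\rangle)^{-1}$. Composition with a self-map of $\BB_n$ which is a contractive row multiplier is bounded on this space (\cite{J}, \cite{Po}).

\begin{corollary}
Let $\psi$ be a holomorphic self-map of $\BB_n$ which is a contractive row multiplier of ${\bf H}_n^2$ and has an attracting fixed point $\xi$. Then the spectrum of $C_\psi$ on ${\bf H}_n^2$ consists of the disc $|\lambda|\le r_e(C_\psi)$, the number $1$, and all finite products of eigenvalues of $\psi'(\xi)$.
\end{corollary}

\begin{proof}
By commutant lifting, $\psi$ is the scalar representation of a free holomorphic self-map $\varphi$ of $[B(\cH)^n]_1$ (see Section 7 of \cite{Po}). After conjugating by $\Phi_\xi$, we may assume that $\xi=0$. Apply Theorem \ref{variety} with $w=1$ and $\cV=\BB_n$. The jet spaces are the spaces of commutative polynomials of degree less than $m$. The induced operators are block triangular, and their diagonal blocks are the symmetric powers of the linear part of $\psi$. Hence $\cP_\cV=\{1\}\cup\cP_{eig}$.
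\end{proof}

\end{document}
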